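# Monotone committee rules that are proportional up to a logarithmic number of seats

Claude

*Autonomous unpublished manuscript*

## Abstract

The Single Transferable Vote is proportional for solid coalitions (PSC), but moving a winner up on a ballot can make that winner lose. Whether some deterministic committee rule satisfies both PSC and candidate monotonicity is a question going back to Woodall (1997).

We answer it asymptotically. For $k\ge2$ seats, we give a deterministic monotone rule under which every solid coalition receives its entitlement up to $5\ln k$ seats, for any number of voters and candidates. A variant satisfies PSC up to a constant factor. These rules minimize a flow deficiency. We prove that some loss is necessary for this approach: for every $k\ge3$, no rule that minimizes a monotone objective satisfies Droop PSC. Finally, a different monotone rule satisfies PSC exactly on all profiles that are single-peaked on a given axis. The exact question for arbitrary rules on arbitrary profiles remains open.

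## 1. Introduction

There is a set $N$ of $n$ voters and a set $C$ of $m$ candidates. A *profile* $P$ gives each voter $i$ a strict ranking $\succ_i$ of $C$. A *committee* is a set of exactly $k$ candidates, where $1\le k<m$. A *rule* $f$ maps every profile to one committee.

To *raise* a candidate is to move it up in one ranking, leaving the order of the other candidates unchanged. *Lowering* is the reverse. A rule is *(candidate) monotone* if $c\in f(P)$ implies $c\in f(P')$ whenever $P'$ arises from $P$ by raising $c$.

A group $G\subseteq N$ is *solid* for $S\subseteq C$ if all its members rank all of $S$ above all of $C\setminus S$. A committee $W$ satisfies *(Droop) PSC* [7, 17] if, for every positive integer $\ell$,

$$G\text{ solid for }S\ \text{ and }\ |G|>\frac{\ell n}{k+1}\quad\Longrightarrow\quad |W\cap S|\ge\min\{|S|,\ell\}.$$

Woodall [18] called it "a major unsolved problem" whether the essential features of the Single Transferable Vote can be combined with better monotonicity. Peters [15] records the precise open question: does any rule satisfy both PSC and candidate monotonicity?

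### Previous results

For $k=1$ the answer is yes [18]. For general $k$, the following is known.

* The Expanding Approvals Rule of Aziz and Lee [3] satisfies PSC and weaker forms of monotonicity, but is not candidate monotone.
* Peters [15] obtains both properties for set-valued rules and for lotteries. Neither result gives a deterministic rule.
* Phragmén's ordered rule is monotone [10]. It protects solid coalitions that support no more candidates than they are entitled to; Micha and Kizilkaya [13] prove a robust form of this. It fails PSC [15], and it can give no seat to a solid coalition of 99% of the voters whose first choices are sufficiently dispersed.
* PSC is compatible with monotonicity in the committee size [4], which is a different axiom.

Work on Condorcet winning sets and local stability [1, 6, 8, 11, 14] also has consequences here. Combined with Lemma 5 below, it gives a monotone rule awarding *one* seat to each solid coalition holding a sufficiently large constant number of quotas. The $(t,\alpha)$-undominated sets of Nguyen, Song and Lin [14] similarly handle one prescribed entitlement $t$. To our knowledge, no deterministic monotone rule was known to meet all entitlements simultaneously, even within a constant factor.

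### New results

Write $e(G)=k|G|/n$ for the proportional share of a group $G$.

**Theorem 1.** For every $k\ge2$ there is an anonymous monotone rule with the following property. If more than $\ell n/(k+1)$ voters are solid for $S$, then the elected committee $W$ satisfies
$$|W\cap S|\ge\min\{|S|,\ \ell-5\ln k\}.$$

Thus the shortfall of any coalition is a vanishing fraction of the committee, uniformly over all profiles. For small coalitions we can remove the dependence on $k$.

**Theorem 2.** For every $k$ and $\varepsilon\in(0,1]$ there is an anonymous monotone rule such that, whenever $G$ is solid for $S$,
$$|W\cap S|\ge\min\Big\{|S|,\ \frac{e(G)}{1+\varepsilon}-5\ln\frac1\varepsilon-13\Big\}.$$
For $\varepsilon=1$, the rule also guarantees $|W\cap S|\ge\min\{|S|,\ell\}$ whenever $|G|\ge22\ell n/k$.

Call a real-valued function $F(W,P)$ a *monotone objective* if raising a candidate $c$ weakly decreases $F(W,\cdot)$ for every committee $W\ni c$ and weakly increases it for every $W\not\ni c$. An *objective rule* elects the committee minimizing a monotone objective, with ties broken by a fixed order on committees. The rules in Theorems 1 and 2 are objective rules. So are all committee scoring rules with such tie-breaking. For this class, the exact question has a negative answer.

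**Theorem 3.** For every $k\ge3$, no objective rule satisfies Droop PSC on all profiles with $49k+48$ voters and $k+450$ candidates.

Our last rule is exact on a structured family of coalitions.

**Theorem 4.** Fix a linear order of $C$. There is an anonymous polynomial-time rule, monotone on all profiles, with the following property. If $S$ is a union of $r$ intervals of the order and more than $\ell n/(k+1)$ voters are solid for $S$, then
$$|W\cap S|\ge\min\{|S|,\ell\}-(r-1).$$
In particular, the rule satisfies Droop PSC on every profile that is single-peaked on this order.

### Method

Our use of flows resembles an idea that Halpern, Liu, Micha, Ng and Suksompong [9] use to compress rankings. They give each voter $k/n$ units of flow, express proportionality as flow feasibility, and round a fractional solution supplied by the electorate.

Their network is the lattice of ballot prefixes. In it, one swap can tighten one constraint and relax another, so monotonicity does not follow. We use a separate network for each loser $d$, in which voters send flow to the winners they prefer to $d$. A swap then changes all the networks of a committee in the same direction. Comparing a committee with one outsider in this way also underlies Schulze's STV method [16].

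The main work is to find one committee for which all these networks are nearly feasible. We round a fractional equilibrium, in the spirit of [14], and repeat on the unspent flow, in the spirit of [11]. The new feature of the rounding lemma is that every elected candidate absorbs *exactly* one seat's worth of flow. This makes the loss additive.

## 2. A monotone flow objective

**Lemma 5.** Every objective rule is monotone.

*Proof.* Let $c\in W=f(P)$, and let $P'$ arise by raising $c$. For any committee $W'\not\ni c$,
$$F(W,P')\le F(W,P)\le F(W',P)\le F(W',P').$$
If equality holds throughout, then $W$ precedes $W'$ in the tie-breaking order, because $W=f(P)$. In either case $f(P')\ne W'$. ∎

For a committee $W$, a loser $d\notin W$ and a group $G\subseteq N$, let
$$\Gamma_W(G,d)=\{w\in W:\ w\succ_i d\text{ for some }i\in G\}.$$
For $\alpha\ge1$, define the *deficiency*
$$\delta_\alpha(W,P)=\max_{d\notin W}\ \max_{G\subseteq N}\ \big(e(G)-\alpha\,|\Gamma_W(G,d)|\big).$$

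To interpret this, give each voter supply $k/n$ and each winner capacity $\alpha$, and let $i$ send flow to $w$ when $w\succ_i d$. By max-flow min-cut, the inner maximum is the supply that cannot be routed.

Raising a member of $W$ can only enlarge the sets $\Gamma_W(G,d)$. Raising $c\notin W$ can only shrink the sets $\Gamma_W(G,c)$, and it leaves the others unchanged. Hence $\delta_\alpha$ is a monotone objective.

Let $f_\alpha$ be the corresponding objective rule. It is anonymous, and it is monotone by Lemma 5. It can be evaluated with at most $m\binom mk$ maximum-flow computations.

Suppose $G$ is solid for $S$ and $S\not\subseteq W$. For $d\in S\setminus W$ we have $\Gamma_W(G,d)\subseteq W\cap S$. Therefore
$$|W\cap S|\ge\frac{e(G)-\delta_\alpha(W,P)}{\alpha}.\tag{1}$$

It remains to show that every profile has a committee of small deficiency. The construction below is used only for this existence claim, so it need not be monotone.

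## 3. The rounding lemma

We regard flow as money. A payment by voter $i$ to candidate $c$ *bypasses* $d$ if $d\succ_i c$.

**Lemma 6.** Let $D\subseteq C$ be nonempty and let $p>0$. Suppose the voters have budgets $r_i\ge0$ with total $R>2p$. Then there are a nonempty set $X\subseteq D$ and nonnegative payments from voters to members of $X$ such that:

(a) each member of $X$ receives exactly $p$, and no voter exceeds her budget;

(b) for every $d\in D\setminus X$, the payments that bypass $d$ total at most $2p$;

(c) $X=D$ or $p|X|\ge R/3$.

*Proof.* By scaling, assume $p=1$.

**Step 1: a fractional solution.** For $y\in[0,2]^D$, $i\in N$ and $c\in D$, put
$$s_{ic}=y_c+\sum_{c'\in D:\ c'\succ_i c}y_{c'},\qquad z_{ic}=\min\{s_{ic},1\}-\min\{s_{ic}-y_c,1\}.$$
In words, voter $i$ goes down her ranking and takes up to $y_c$ of each candidate $c$ until she has one unit. The amount she takes of $c$ is $z_{ic}$. Thus
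$$0\le z_{ic}\le y_c,\qquad \sum_{c\in D}z_{ic}=\min\Big\{1,\sum_{c\in D}y_c\Big\},$$
and $z_{ic}=y_c$ whenever $s_{ic}\le1$. Define
$$L_c=\sum_i r_iz_{ic},\qquad A_c^-=\sum_{i:\ s_{ic}<1}r_i,\qquad A_c^+=\sum_{i:\ s_{ic}\le1}r_i.$$

We claim that some $y$ satisfies, for all $c\in D$,
$$2y_c\le L_c\le1,\tag{2}$$
$$L_c<1\ \Longrightarrow\ A_c^-\le2.\tag{3}$$

Let $\pi$ be the nearest-point projection of $\mathbb R$ onto $[0,2]$. Consider the correspondence
$$\Psi(y)=\prod_{c\in D}\Big\{\pi\big(y_c+\min\{a-2,\ 1-L_c(y)\}\big):\ a\in[A_c^-(y),A_c^+(y)]\Big\}.$$
Each factor is a nonempty compact interval. The functions $L_c$ and $s_{ic}$ are continuous in $y$. For all $y'$ sufficiently close to $y$, we therefore have $A_c^-(y')\ge A_c^-(y)$ and $A_c^+(y')\le A_c^+(y)$. It follows that $\Psi$ has a closed graph, and Kakutani's theorem gives a fixed point $y$.

So there are $a_c\in[A_c^-,A_c^+]$ with
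$$y_c=\pi(y_c+h_c),\qquad h_c=\min\{a_c-2,\ 1-L_c\}.$$
If $y_c=2$, then $a_c=0$ and $h_c\le-2$, contradicting this equation. Hence $y_c<2$. It follows that $h_c\le0$, with equality when $y_c>0$.

If $L_c<1$, then $h_c\le0$ gives $A_c^-\le a_c\le2$, which is (3). If $y_c=0$, then $L_c=0$ and (2) holds. If $y_c>0$, then $h_c=0$ gives $L_c\le1$ and $A_c^+\ge2$, so $L_c\ge y_cA_c^+\ge2y_c$. This proves (2).

**Step 2: rounding.** Say that $i$ *accepts* $c$ if $z_{ic}>0$. First put every $c$ with $L_c=1$ into $X$, with voter $i$ paying $r_iz_{ic}$ for it. This respects the budgets because $\sum_c z_{ic}\le1$.

Then, while there is some $c\in D\setminus X$ whose accepting voters together hold at least one unspent unit, add $c$ to $X$ and collect exactly one unit from those voters. When this process stops, (a) holds.

For (b), let $d\in D\setminus X$. Then $L_d<1$, so $A_d^-\le2$ by (3). A voter $i$ who pays for some $c$ with $d\succ_i c$ accepts $c$, and hence
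$$s_{id}\le s_{ic}-y_c<1.$$
The budgets of all such voters total at most $A_d^-\le2$. This proves (b).

For (c), suppose there is some $d\in D\setminus X$. If $\sum_c y_c<1$, then $A_d^-=R>2$, a contradiction. Thus $\sum_c z_{ic}=1$ for every $i$, and $\sum_c L_c=R$.

Let $u_i\le r_i$ be the final unspent budget of voter $i$. For $c\in X$ we have $\sum_i u_iz_{ic}\le L_c$. For $c\in D\setminus X$, the accepting voters hold less than one unit, so
$$\sum_i u_iz_{ic}\le y_c\le L_c/2.$$
Put $\Lambda=\sum_{c\in X}L_c$. By (2), $\Lambda\le|X|$. Summing over $c$ gives
$$R-|X|=\sum_i u_i=\sum_{c\in D}\sum_i u_iz_{ic}\le\Lambda+\frac{R-\Lambda}{2}\le\frac{R+|X|}{2}.$$
Hence $|X|\ge R/3$. In both alternatives of (c), $X$ is nonempty. ∎

## 4. Proofs of Theorems 1 and 2

Give every voter budget $k/n$, and let $R_0=k$. Fix a price function $p(R)\le\alpha$ that is positive for $R>0$. For $j=0,1,\dots$, let $R_j$ be the total unspent budget and put $p_j=p(R_j)$.

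* If $R_j\le2p_j$, stop and set $J=j$.
* Otherwise, apply Lemma 6 at price $p_j$ to the unspent budgets and the candidates not yet selected. Select the resulting set and make its payments.

For both price functions used below, we will check from Lemma 6(a) alone that at most $k$ candidates are ever selected. Since $m>k$, the alternative $X=D$ then never occurs. The process therefore terminates, and
$$R_j\le(2/3)^jk\qquad(0\le j\le J).\tag{4}$$

Extend the selected candidates arbitrarily to a committee $W^*$. We claim that
$$\delta_\alpha(W^*,P)\le2\sum_{j=0}^{J}p_j.\tag{5}$$

Fix $d\notin W^*$ and $G\subseteq N$. The candidate $d$ was available and unselected in every round. The initial budget $e(G)$ of the group splits into three parts:

* unspent money, at most $R_J\le2p_J$;
* payments that bypass $d$, at most $2\sum_{j<J}p_j$ by Lemma 6(b);
* payments to candidates whom the payer prefers to $d$.

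Payments of the third kind go to $\Gamma_{W^*}(G,d)$, so they total at most $\alpha|\Gamma_{W^*}(G,d)|$. This proves (5). The committee elected by $f_\alpha$ minimizes $\delta_\alpha$, so it satisfies the same bound.

**Proof of Theorem 1.** Take $\alpha=1$ and $p\equiv1$. Each selected candidate costs one unit, so at most $k$ are selected. All $R_j$ are integers.

If $k=2$, then $J=0$, and (5) gives $\delta_1\le2<5\ln2-1$. If $k\ge3$, then $J\ge1$ and $R_{J-1}\ge3$, so (4) gives $J\le1+\log_{3/2}(k/3)$. Since $2/\ln(3/2)<5$,
$$\delta_1\le2J+2\le4+5\ln(k/3)<5\ln k-1.$$

Now let $G$ be solid for $S$, with $|G|>\ell n/(k+1)$. Then $\ell\le k$, and
$$e(G)>\frac{\ell k}{k+1}>\ell-1.$$
By (1), either $S\subseteq W$ or $|W\cap S|>\ell-5\ln k$. ∎

**Proof of Theorem 2.** Take $\alpha=1+\varepsilon$ and
$$p(R)=\alpha\min\Big\{1,\sqrt{R/(\varepsilon k)}\Big\}.$$
Round $j$ selects $(R_j-R_{j+1})/p(R_j)$ candidates. Since $p$ is nondecreasing, the total number selected is at most
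$$\int_0^k\frac{dR}{p(R)}=\frac{2\varepsilon k+(1-\varepsilon)k}{\alpha}=k.$$

Let $j_0=\lceil\log_{3/2}(1/\varepsilon)\rceil$. By (4), $p_j\le\alpha(2/3)^{(j-j_0)/2}$ for $j\ge j_0$. Hence (5) gives
$$\frac{\delta_\alpha}{\alpha}\le2j_0+\frac{2}{1-\sqrt{2/3}}<2j_0+11\le5\ln\frac1\varepsilon+13.$$
The first assertion follows from (1).

For $\varepsilon=1$ we have $j_0=0$. If $e(G)\ge22\ell$ and $S\not\subseteq W$, then (1) gives $|W\cap S|>11\ell-11\ge\ell-1$. So $|W\cap S|\ge\ell$. ∎

**Groups that are not solid.** The proof shows that $W=f_1(P)$ satisfies
$$|\Gamma_W(G,d)|>e(G)-5\ln k+1$$
for *every* group $G$ and loser $d$. In particular, suppose all of $G$ rank $d$ among their top $r$ candidates. Then more than $e(G)-5\ln k+1$ winners appear in the top $r$ of some member of $G$. This is an additive approximation of the rank-PJR+ axiom of Brill and Peters [5]. The inequality applies equally to groups that become solid after some candidates are deleted, as studied in [2, 13].

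**Ties and truncated ballots.** For weak rankings, define $\Gamma_W(G,d)$ using weak preference to $d$. The objective remains monotone. Breaking ties can only shrink these sets, so the deficiency bounds remain valid. Theorems 1 and 2 therefore also hold for weak and truncated ballots, for groups that rank $S$ strictly above all other candidates.

## 5. Objective rules cannot be exact

We prove Theorem 3 first for $k=3$, $n=195$ and $m=453$. Here any 49 voters exceed the quota $195/4$.

Suppose an objective rule $f$ satisfies PSC. Pair each objective value with the committee's position in the tie-breaking order, and compare these pairs lexicographically. Let $\Phi(P)$ be the minimum pair at $P$. We will find a nonempty family of profiles on which $\Phi$ has no minimum. This is a contradiction, since there are finitely many profiles.

### Promotions

Fix $P$ and $W=f(P)$. Raising members of $W$ and lowering nonmembers never increases the objective value of $W$. These operations can permute any consecutive run of nonmembers in a ranking. If they lead to a profile $P'$ in which $W$ violates PSC, then $f(P')\ne W$, and so $\Phi(P')<\Phi(P)$.

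Let $X\subseteq C\setminus W$, and let $G$ be a group whose members rank all of $X$ above all of $W$. Suppose $(|X|,|G|)$ is $(1,50)$ or $(11,55)$. To *promote $X$ on $G$* is to put $X$ at the top of each ranking in $G$ and at the bottom of every other ranking, preserving the order of the remaining candidates. When $|X|=11$, we arrange that each of the 11 cyclic shifts of some order of $X$ is used by five voters of $G$.

A promotion only requires lowering nonmembers of $W$, and it makes $W$ violate PSC. So it strictly decreases $\Phi$, also when it is preceded by other operations of the above kind for the same $W$.

### Standard profiles

Call a profile *standard* if there are distinct candidates $y,z$, an 11-set $I$ containing neither, and a partition of the voters into $Y,Z,H,L$ of sizes $50,50,55,40$, such that:

* voters in $Y$ rank $y$ first and the set $I\cup\{z\}$ last;
* voters in $Z$ rank $z$ first and the set $I\cup\{y\}$ last;
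* voters in $H$ rank $I$ on top, with five voters using each cyclic shift of some order of $I$;
* voters in $L$ rank the set $I\cup\{y,z\}$ last.

The order within each final set is arbitrary. Standard profiles exist. We show that from each of them we can reach another with smaller $\Phi$.

### The first step

At a standard profile, PSC forces the committee to be $\{y,z,w\}$ for some $w\in I$. Let $b$ be the cyclic predecessor of $w$ in $I$. Five voters of $H$ rank $w$ first. The other 50, whom we call $B$, rank $b$ above all three winners. Make the following changes.

1. Raise $w$ to first place for ten voters of $Y$ and ten voters of $Z$. Let $V$ be the 25 voters who now rank $w$ first. Let $Y_0$ and $Z_0$ be the remaining 40 voters of $Y$ and of $Z$. Call $Y_0\cup Z_0\cup L$ the *pool*.
2. For every pool voter, raise $w$ to the top of her final set.
3. Partition the 440 candidates outside $I\cup\{y,z\}$ into *blocks* $K_1,\dots,K_{40}$ of size 11, indexed cyclically. These candidates are consecutive for every pool voter. Rearrange them so that the $j$th voter in each of $Y_0,Z_0,L$ uses the block order $K_j,K_{j+1},\dots,K_{j-1}$.
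4. Promote $\{b\}$ on $B$.

This decreases $\Phi$. The pool rankings now have the form
$$Y_0:\ y,\ \text{blocks},\ w,\ \dots,\ b\qquad Z_0:\ z,\ \text{blocks},\ w,\ \dots,\ b\qquad L:\ \text{blocks},\ w,\ \dots,\ b.$$
By PSC, the new committee $W_1$ contains $b$.

### Case 1: $W_1=\{b,y,z\}$

Promote $\{w\}$ on $V$ together with 25 voters of $L$. The next committee is $\{b,w,x\}$ for some $x$. There are 95 unused pool voters, and all of them rank $\{b,w\}$ last.

* If $x$ is in no block, at most 40 of these voters rank it first, and the others rank it below every block. So at least 55 rank $K_1$ above all winners.
* If $x\in K_j$, all but at most three of them rank $K_{j-1}$ above all winners.

Promote the indicated block $K$ on 55 of these voters. The resulting profile is standard, with $(b,w,K)$ in place of $(y,z,I)$.

### Case 2: $W_1\ne\{b,y,z\}$

At most one of $y,z$ belongs to $W_1$. We first find a block that at least 55 pool voters rank above all of $W_1$.

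* If $W_1$ meets no block, any block works for at least 80 voters.
* If $W_1$ meets exactly one block $K_j$, then $K_{j-1}$ works for at least $2\cdot39$ voters.
* If $W_1$ meets two blocks, it contains neither $y$ nor $z$. The other 38 blocks form at most two cyclic runs, one of length at least 19. The last block of that run works for every voter whose block order starts in the run. There are at least $3\cdot19=57$ such voters.

Promote this block $K$ on 55 such voters. The next committee is $\{b,w',x\}$ with $w'\in K$. The 65 unused pool voters and the 25 voters of $V$ all rank $\{b\}\cup K$ last. Among these 90 voters, we find 50 who rank a common candidate $u\notin K\cup\{b\}$ above all winners.

* If $x\in\{y,z\}$, take $u=w$. This works for all of $V$ and for at least $65-40=25$ unused pool voters.
* If $x$ is in a block $K'\ne K$, take $u$ in the cyclic predecessor of $K'$ among the blocks other than $K$. For an unused pool voter, this fails only if her block order, with $K$ removed, starts at $K'$. There are at most six such voters, leaving at least 59.
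* Otherwise $x\in I\cup K$. Take $u$ in any block other than $K$. This works for all 65 unused pool voters.

Promote $\{u\}$ on 50 such voters. The resulting profile is standard, with $(b,u,K)$ in place of $(y,z,I)$.

In both cases, the final profile is standard because we made three successive promotions of disjoint sets on disjoint groups. Each set is on top in its own group and was sent to the bottom everywhere else. Each promotion decreased $\Phi$, which gives the contradiction for $k=3$.

### Larger committees

For $k>3$, add $k-3$ candidates, each ranked first by its own 49 new voters. The original voters rank the new candidates below all original ones. There are now $49k+48<49(k+1)$ voters, so 49 voters still exceed the quota. PSC always elects the new candidates and leaves exactly three seats. Apply the argument above within the first 453 positions of the original voters' rankings. ∎

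## 6. Exact proportionality along an axis

We prove Theorem 4. Number the candidates $1,\dots,m$ along the given order. We combine the fractional Phragmén rule used by Peters [15] with systematic rounding [12].

**The rule.** Each candidate is one unit of food. Every voter eats, at unit speed, her favorite candidate that is not yet exhausted. Stop at time
$$\tau=\frac{k+1}{n+1/k}.$$
The total amount eaten is $M=n\tau$, and $k\le M<k+1\le m$.

Let $y_c\in[0,1]$ be the amount of $c$ eaten, and put $T_c=y_1+\dots+y_c$ with $T_0=0$. Elect $c$ if and only if $(T_{c-1},T_c]$ contains an integer.

These intervals partition $(0,M]$, which contains exactly $k$ integers. Each interval contains at most one integer. So exactly $k$ candidates are elected. The rule is anonymous and can be computed in polynomial time.

**Proportionality.** Let $G$ be solid for $S$, with $|G|>\ell n/(k+1)$. By integrality, and since $\ell\le k$,
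$$(k+1)|G|\ge\ell n+1\ge\ell(n+1/k).$$
Thus $G$ eats at least $\ell$ units. Its members eat outside $S$ only after all of $S$ is exhausted. Therefore
$$\sum_{c\in S}y_c\ge t:=\min\{|S|,\ell\}.$$

Split $S$ into at most $r$ disjoint intervals of candidates. An interval with eaten mass $a$ contains at least $\lfloor a\rfloor>a-1$ winners. So $S$ contains more than $t-r$ winners, and hence at least $t-r+1$. In a profile that is single-peaked on the order, every prefix of every ranking is an interval, so we may take $r=1$.

**Monotonicity.** Raise a winner $c$, and use primes for the new run. If $y'_c=1$, then its interval has length one and $c$ is elected. So suppose $y'_c<1$.

We show that $y'_d\le y_d$ for every $d\ne c$, by a comparison like Janson's for Phragmén's ordered rule [10]. Let $E(s)$ and $E'(s)$ be the sets of candidates exhausted by time $s$. Fix $s\le\tau$, and suppose that $E'(v)\subseteq E(v)$ for all $v<s$. Consider $d\ne c$.

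* If $d\in E(s)$, then $y'_d(s)\le1=y_d(s)$.
* Otherwise, take a voter who eats $d$ at a time $v<s$ in the new run. Every candidate above $d$ in her old ranking is also above $d$ in her new ranking, and so lies in $E'(v)\subseteq E(v)$. She therefore eats $d$ at time $v$ in the old run as well. Again $y'_d(s)\le y_d(s)$.

Since $c$ is not exhausted in the new run, it follows that $E'(s)\subseteq E(s)$. If this inclusion ever failed, it would first fail at one of the finitely many exhaustion times, which we have just excluded. So the inclusion holds throughout, and $y'_d\le y_d$ for all $d\ne c$.

Consequently,
$$T'_{c-1}\le T_{c-1},\qquad T'_c=M-\sum_{d>c}y'_d\ge T_c.$$
The interval of $c$ has only grown, so $c$ is still elected. ∎

Any laminar family of sets consists of intervals in a suitable order. Theorem 4 therefore also gives exact proportionality for any system of parties and nested alliances declared before the election.

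## 7. What remains open

We have not decided whether some rule is both monotone and exactly PSC on all profiles. By Theorem 1, any incompatibility concerns at most $5\ln k$ seats per coalition. By Theorem 3, an exact rule for $k\ge3$ cannot minimize a monotone objective. We also do not know whether $5\ln k$ can be replaced by a constant, or whether the guarantee of Theorem 1 can be achieved in polynomial time when $k$ is part of the input.
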